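\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{xspace}

\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\st}{\;|\;}
\newcommand{\seq}[2]{\langle #1\st #2\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\To}{\longrightarrow}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\btp}{\overline{\operatorname{tp}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\eTr}{\operatorname{\mathsf{eTr}}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\bN}{{\bar N}}
\newcommand{\tN}{{\tilde N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ans}[2]{\rightarrow_{#1,#2}}
\newcommand{\ZFCm}{\ensuremath{\mathsf{ZFC}^-}\xspace}
\newcommand{\SRP}{\ensuremath{\mathsf{SRP}}\xspace}
\newcommand{\SCFA}{\ensuremath{\mathsf{SCFA}}\xspace}
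\newcommand{\SCH}{\ensuremath{\mathsf{SCH}}\xspace}
\newcommand{\SC}{\ensuremath{\mathsf{SC}}\xspace}
\newcommand{\SSP}{\ensuremath{\mathsf{SSP}}\xspace}
\newcommand{\FA}{\ensuremath{\mathsf{FA}}}
\newcommand{\SFP}[1]{\ensuremath{\mathsf{SFP}_{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Fragments of SRP without Barwise theory]{Fragments of the strong reflection principle without Barwise theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05 03E40 03E57}
\keywords{Strong reflection principle, subcomplete forcing, closed games, mutual stationarity}

\begin{abstract}
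Fuchs attached to each forcing class a fragment of Todor\v{c}evi\'{c}'s strong reflection principle. He proved that the subcomplete fragment implies the singular cardinal hypothesis and, above the continuum, the strong Friedman property, the failure of square and a mutual stationarity principle. His proof rests on Barwise theory and Jensen's transfer lemma. I give a proof that replaces both with a comparison of ranks in a closed game. One lemma yields both of the embedding lemmas of the original article, the second without its hypothesis on cardinal arithmetic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the strength of Martin's Maximum passes through Todor\v{c}evi\'{c}'s strong reflection principle \SRP. By work of Feng \& Jech \cite{FJ}, this principle asks for a continuous $\in$-chain of length $\omega_1$ through a stationary set of countable models whenever the natural forcing to add one preserves stationary subsets of $\omega_1$. Fuchs \cite{F} required instead that this forcing belong to a given class $\Gamma$, and called the resulting principle $\Gamma$-\SRP. His aim was a principle that does for Jensen's subcomplete forcing axiom \SCFA what \SRP does for Martin's Maximum.

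The following statement collects his main results. Here \SSP and \SC are the classes of stationary set preserving and of subcomplete forcing notions. The other terms are defined below.

\begin{mainthm}[Fuchs \cite{F}]\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item For every forcing class $\Gamma$, $\FA(\Gamma)$ implies $\Gamma$-\SRP.
\item \SSP-\SRP is equivalent to \SRP.
\item \SC-\SRP has the following consequences.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The strong Friedman property $\SFP{\kappa}$ holds for every regular $\kappa>2^\omega$. For a given $\kappa$, \SC-$\SRP(\kappa)$ suffices.
\item $\kappa^{\omega_1}=\kappa$ for every regular $\kappa>2^\omega$, \SCH holds, and $\square_\lambda$ fails for every cardinal $\lambda\ge 2^\omega$.
\item Let $K$ be a set of regular cardinals above $2^\omega$, and for $\kappa\in K$, let $\vec S_\kappa$ be an $\omega_1$-sequence of stationary subsets of $S^\kappa_\omega$. Then the sequence $\seq{\eTr(\vec S_\kappa)}{\kappa\in K}$ of exact traces is mutually stationary.
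\end{enumerate}
\end{enumerate}
\end{mainthm}

Parts (1) and (2) are quick. Part (3) is made up of Theorems 3.19 and 3.33 and Corollaries 3.11, 3.20 and 3.23 of \cite{F}. It is proved there for the larger class of $\infty$-subcomplete forcing notions, with remarks on the changes needed for \SC. I prove it directly for \SC, which implies the other version. The consistency results of \cite[\S4]{F} are a separate matter and are not treated here.

The difficulty in (3) is to take a countable full elementary submodel and find an isomorphic copy of it with prescribed suprema at regular cardinals. For one cardinal, this is done in \cite[Lemma 3.5]{F}, which corrects and extends Jensen's \cite[Lemma 6.3]{J}; see \cite{Err} for the correction. That proof interpolates two models, writes down an infinitary theory over the admissible hull of the first, moves its consistency to the second by Jensen's transfer lemma, and applies Barwise completeness in a countable collapse. A further recursion of length $\omega$ handles infinitely many cardinals \cite[Lemma 3.29]{F}. I know of no other proof, and Lemma 3.5 is still the basic tool in the recent work of Fuchs \& Sakai \cite{FS}.

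I replace all this with Lemma \ref{lem:copy}. It says that almost every countable subset $Y$ of a suitable hull contains a copy of the given model which is cofinal in $Y$ at all of its regular cardinals above the continuum. The proof defines one rank function and runs one induction on $\omega$. It needs no infinitary logic, admissible sets or intermediate models. Prescribing suprema for the copy then reduces to prescribing them for $Y$, on whose isomorphism type there is no constraint. For one cardinal, that is an exercise. For many, it is the theorem of Foreman \& Magidor \cite{FM} that is also used in \cite{F}; I need it only for (3)(c).

Several ingredients come from elsewhere. The idea of using fullness to carry information upward along an embedding, into a hull of its range, is Jensen's \cite{J}. Ranks in closed games and their comparison are classical; see Moschovakis \cite{Mo}. Meeting few challenges all at once is familiar from arguments in the style of Namba forcing, as in \cite{V} and \cite{FM}. Games have also been used to analyze forcing with infinitary formulas by Kasum \& Veli\v{c}kovi\'{c} \cite{KV}. What I believe to be new is Lemma \ref{lem:copy} and its proof. The final deductions in Subsections \ref{subsec:SFP} and \ref{subsec:MS} follow \cite{FMS}, \cite{FJ} and \cite{F}, and are included for completeness.

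Section \ref{sec:fragments} contains the definitions and the proofs of (1) and (2). Section \ref{sec:consequences} proves the copying lemma and derives (3) from it. Section \ref{sec:questions} closes with a question.

\section{The fragments of \SRP}\label{sec:fragments}

\subsection{Chains and forcing classes}

I write $[D]^\omega$ for the set of countable subsets of $D$, and $S^\kappa_\omega$ for the set of ordinals below $\kappa$ of cofinality $\omega$.

\begin{defn}
Let $\rho\ge\omega_2$ be regular and $S\sub[H_\rho]^\omega$ stationary. A \emph{chain through $S$} is a sequence $\seq{X_\alpha}{\alpha<\zeta}$ in $S$ such that $X_\alpha\in X_\beta$ for $\alpha<\beta$, and $X_\beta=\bigcup_{\alpha<\beta}X_\alpha$ for limit $\beta$. The chains of countable successor length form a poset $\PP_S$ under end-extension.

The principle $\Gamma$-$\SRP(\rho)$ says that every such $S$ with $\PP_S\in\Gamma$ carries a chain of length $\omega_1$. The principle $\SRP(\rho)$ says this of every \emph{projective stationary} $S$, that is, of every $S$ such that $\{X\in S\st X\cap\omega_1\in T\}$ is stationary for all stationary $T\sub\omega_1$. When $\rho$ is omitted, the principle is asserted for all regular $\rho\ge\omega_2$. Finally, $\FA(\Gamma)$ says that any $\omega_1$ dense subsets of a poset in $\Gamma$ are met by a filter.
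\end{defn}

\begin{obs}\label{obs:master}
Let $S\sub[H_\rho]^\omega$ be stationary and $\theta>2^{|H_\rho|}$. Let $M$ be a countable elementary submodel of a transitive \ZFCm-model that includes $H_\theta$, with $\PP_S\in M$ and $M\cap H_\rho\in S$. Then every $M$-generic filter $G\sub\PP_S\cap M$ has a lower bound in $\PP_S$.
\end{obs}

\begin{proof}
Since $S$ is cofinal, any condition can be prolonged by a set containing any given $x\in H_\rho$. By genericity, $\bigcup G$ is therefore a chain of countable limit length whose terms cover $M\cap H_\rho$. These terms are countable elements of $M$, hence subsets of $M$. So appending $M\cap H_\rho$ to $\bigcup G$ gives a condition.
\end{proof}

\begin{proof}[Proof of parts \textnormal{(1)} and \textnormal{(2)} of the Main Theorem]
Let $S$ be stationary. Any countably many objects lie in a model $M$ as in the observation, so $\PP_S$ is countably distributive. The generic chain $\vec X$ covers the ground model's $H_\rho$, which remains uncountable, so $\vec X$ has length $\omega_1$. Hence, for each $\alpha<\omega_1$, the conditions of length greater than $\alpha$ are dense. A filter meeting these sets gives a chain of length $\omega_1$. This proves (1).

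For (2), it suffices to show, following \cite{FJ}, that $S$ is projective stationary iff $\PP_S\in\SSP$. Let $T\sub\omega_1$ be stationary. Suppose $S$ is projective stationary and $p$ forces that $\dot C$ is club in $\omega_1$. Take $M$ as in the observation with $p,\dot C\in M$ and $M\cap\omega_1\in T$. A lower bound of an $M$-generic filter containing $p$ forces $M\cap\omega_1\in\dot C$. Conversely, suppose $\PP_S\in\SSP$, and let $F:H_\rho^{<\omega}\To H_\rho$. In the extension, there are club many $\alpha$ such that $X_\alpha$ is closed under $F$ and $X_\alpha\cap\omega_1=\alpha$. One of them lies in $T$, and the corresponding $X_\alpha\in S$ is as required.
\end{proof}

\subsection{Subcomplete forcing}

All models of \ZFCm (set theory with collection and without the power set axiom) are in a finite language, and the axiom schemes apply to that language.

\begin{defn}[Jensen]
A transitive \ZFCm-model $\bN$ is \emph{full} if for some $\gamma>0$, the model $\bN^+=L_\gamma(\bN)$, built over $\bN$ together with its predicates, satisfies \ZFCm and has the following \emph{regularity} property: if $u\in\bN$ and $f:u\To\bN$ is in $\bN^+$, then $\ran(f)\in\bN$.
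\end{defn}

Regularity implies that such an $f$ itself belongs to $\bN$, as does every subset of $u$ that lies in $\bN^+$. For an example, let $\theta>\omega$ be regular, let $<$ well-order $H_\theta$, and set $N=\kla{H_\theta,\in,<}$. Then $N$ is full, as witnessed by $\gamma=|H_\theta|^+$. Collapsing a countable elementary submodel of a large $H_\chi$ that contains $N$ and $\gamma$, one obtains a countable full $\bN$ and an embedding $\sigma:\bN\prec N$, with any desired element of $N$ in its range.

Let $\delta(\PP)$ be the least size of a dense subset of $\PP$.

\begin{defn}[Jensen; I follow the formulation in \cite{F}]\label{def:sc}
A poset $\PP$ is \emph{subcomplete} if the following holds for all sufficiently large cardinals $\theta$. Suppose that
\begin{itemize}
\item $N=\kla{L_\tau[A],\in,A\cap L_\tau[A]}\models\ZFCm$, $\theta<\tau$ and $H_\theta\sub N$,
\item $\sigma:\bN\prec N$, where $\bN$ is countable, transitive and full, and $\sigma(\kla{\bar\theta,\bar\PP})=\kla{\theta,\PP}$,
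\item $\bar G$ is $\bar\PP$-generic over $\bN$ and $\bar a\in\bN$,
\item $\bar\lambda_0=\On\cap\bN$, and in $\bN$, $\bar\lambda_1,\dots,\bar\lambda_n$ are regular cardinals above $\delta(\bar\PP)$.
\end{itemize}
Then some condition forces that there is a $\sigma':\bN\prec N$ which agrees with $\sigma$ at $\bar a$, $\bar\theta$ and $\bar\PP$, maps $\bar G$ into the generic filter, and satisfies $\sup\sigma'``\bar\lambda_i=\sup\sigma``\bar\lambda_i$ for $i\le n$.
\end{defn}

Without the requirement on suprema, this defines the $\infty$-subcompleteness of Fuchs \& Switzer \cite{FSw}. Jensen sometimes requires instead that $\ran(\sigma)\cup\delta(\PP)$ and $\ran(\sigma')\cup\delta(\PP)$ have the same Skolem hull in $N$. The proof below verifies this version as well.

\section{Consequences}\label{sec:consequences}

\subsection{A closed game and a copying lemma}\label{subsec:copy}

Throughout this subsection, $\theta$ is an uncountable cardinal, $N\supseteq H_\theta$ is a transitive \ZFCm-model with a definable well-order, and $\sigma:\bN\prec N$, where $\bN$ is countable, transitive and full, as witnessed by $\bN^+$. Let
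\[X=\ran(\sigma)\qquad\text{and}\qquad\tN=\textstyle\bigcup X.\]
A bar indicates a preimage under $\sigma$. For $Z\prec N$ and an infinite cardinal $\nu<\theta$, let
\[\cov_\nu(Z)=\textstyle\bigcup\{b\in Z\st N\models|b|\le\nu\}.\]
Note that $Z\sub\cov_\nu(Z)$, since $Z$ is closed under forming singletons.

\begin{obs}\label{obs:cover}
Let $Z\prec N$ and $Z\sub Y\sub\cov_\nu(Z)$. Then $\Hull^N(Y\cup\nu)=\Hull^N(Z\cup\nu)$. Moreover, $\sup(Y\cap\lambda)=\sup(Z\cap\lambda)$ if $\lambda=\On\cap N$, or if $\lambda\in Z$ is regular in $N$ and greater than $\nu$.
\end{obs}

\begin{proof}
Given $y\in Y$, pick $b\in Z$ with $y\in b$ and $|b|^N\le\nu$. Then $Z$ contains a bijection $f:|b|^N\To b$, so $y=f(\xi)$ for some $\xi<\nu$. If $y<\lambda$, then $y\le\sup(b\cap\lambda)\in Z\cap\lambda$.
\end{proof}

Fullness allows one to apply $\sigma$ piecewise to functions in $\bN^+$. If $f:\bN^k\To\bN$ is in $\bN^+$, then $f\rest u^k\in\bN$ for all $u\in\bN$, by regularity. Define
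\[f^\sigma=\textstyle\bigcup_{u\in\bN}\sigma(f\rest u^k).\]
Since $\sigma$ preserves inclusions, and any finitely many elements of $\tN$ lie in a single $\sigma(u)$, this is a function from $\tN^k$ to $\tN$. Partial functions are extended by the value $\emptyset$, and relations are identified with their characteristic functions.

\begin{obs}\label{obs:lift}\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Let $\psi(\vec x)$ arise from a formula in the language of $N$ by substituting for its free variables terms built from $\vec x$, constants $c\in\bN$ and functions $f$ as above. Suppose that $\bN\models\psi(\vec x)$ for all $\vec x\in\bN$. Then $N\models\psi(\vec x)$ for all $\vec x\in\tN$, with each $c$ and $f$ interpreted as $\sigma(c)$ and $f^\sigma$.
\item If $\delta\in X$ is an infinite cardinal below $\theta$, then $\cov_\delta(X)$ is closed under each $f^\sigma$.
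\end{enumerate}
\end{obs}

\begin{proof}
For (1), choose $u\in\bN$ with $\vec x\in\sigma(u)$. By regularity, some $v\in\bN$ contains the values of all subterms at all arguments from $u$. That $\psi$ holds for all arguments from $u$ is then a first order statement in $\bN$ about $u$, the constants and the functions $f\rest v^k$. Apply $\sigma$ to it. For (2), given $\vec x\in\cov_\delta(X)$, one can choose $u$ of size at most $\bar\delta$ in $\bN$. Then $f``u^k$ also has size at most $\bar\delta$ in $\bN$, and $f^\sigma(\vec x)\in\sigma(f``u^k)$.
\end{proof}

Here is the main lemma. The Main Theorem only needs the case $\eta=0$, in which $\mu=2^\omega$.

\begin{lem}[Copying Lemma]\label{lem:copy}
Let $\bar a\in\bN$, let $\eta\in X$ be an ordinal, and set $\mu=(|\eta|+\omega)^\omega$. Let $\delta\in X$ be a cardinal with $\mu\le\delta<\theta$, and set $D=\cov_\delta(X)$. Then for club many $Y\in[D]^\omega$, there is a $\sigma':\bN\prec N$ such that $\sigma'(\bar a)=\sigma(\bar a)$, $\sigma'\rest\bar\eta=\sigma\rest\bar\eta$ and
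\[\ran(\sigma')\sub Y\sub\cov_\mu(\ran(\sigma')).\]
\end{lem}

The proof concerns a game in which one player names sets $x$, and the other builds an embedding whose range must cover each $x$ by a set of size at most $\mu$. The embedding has to follow a script that dictates its type. Each position has a hardest challenge. As there are only $\mu$ scripts, a single small set covers the hardest challenges for all scripts at once. Thus $\sigma$ itself survives the hardest challenges, and by comparing ranks with $\sigma$ one can survive any others.

\begin{proof}
Code formulas by natural numbers. For a finite sequence $s\in N$, let
\[\tp(s)=\{\varphi(v_0,\dots,v_{|s|-1})\st N\models\varphi[s]\}\cup\{\kla{i,s(i)}\st i<|s|,\ s(i)\in\eta\}.\]
Let $R$, the set of \emph{scripts}, consist of all $\omega$-sequences of countable subsets of $\omega\cup(\omega\times\eta)$. Then $|R|=\mu$. Since $H_\theta\sub N$, the model $N$ computes $R$ and its cardinality correctly from $\eta$, so $R,\mu\in X$. For $r\in R$ and finite sequences $s,t$, write $s\ans{r}{x}t$, and call $t$ an \emph{answer to $x$ at $s$}, if
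\[s\subsetneq t,\qquad\tp(t)=r(|t|),\qquad\text{and}\qquad x\in b\ \text{ for some $b\in\ran(t)$ with $|b|^N\le\mu$.}\]

Define $\btp$ and the answer relation over $\bN$ in the same way, using $\bar\eta$, $\bar R$ and $\bar\mu$. The function $\btp$ belongs to $\bN^+$, and its values lie in $\bN$ by regularity. Observation \ref{obs:lift}(1), applied to one formula $\varphi$ at a time, shows that $\btp^{\,\sigma}(s)=\tp(s)$ for all finite sequences $s\in\tN$.

\medskip
\noindent\emph{Step 1: ranks.} Work in $\bN^+$. For $r\in\bar R$, define by recursion on $\alpha$
\[W^\alpha_r=\{s\in\bN^{<\omega}\st\forall\beta<\alpha\ \forall x\in\bN\ \exists t\in W^\beta_r\ \ s\ans{r}{x}t\}.\]
These sets decrease with $\alpha$, and at limits they are the intersection of the earlier ones. By separation and replacement, there is an ordinal $\alpha^*$ such that $W_r^{\alpha^*}=W_r^{\alpha^*+1}$ for all $r$. Let $\rk_r(s)$ be the largest $\alpha\le\alpha^*$ with $s\in W_r^\alpha$, and write $s\preceq_r s'$ if $\rk_r(s)\le\rk_r(s')$.

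If $\rk_r(s)=\alpha<\alpha^*$, then $s\notin W_r^{\alpha+1}$, so some $x\in\bN$ has no answer at $s$ in $W^\alpha_r$. Let $h(r,s)$ be the least such $x$. If $\rk_r(s)=\alpha^*$, let $h(r,s)=\emptyset$.

Suppose that $s\preceq_r s'$ and $s\ans{r}{h(r,s)}t$. I claim that every $x\in\bN$ has an answer $t'$ at $s'$ with $t\preceq_r t'$. If $\rk_r(s)<\alpha^*$, this holds because $\rk_r(t)<\rk_r(s)\le\rk_r(s')$. Otherwise, $s'\in W^{\alpha^*}_r=W_r^{\alpha^*+1}$, so $x$ has an answer at $s'$ of the maximal rank $\alpha^*$. Let $g(r,s,s',t,x)$ be the least $t'$ as claimed.

The objects $h$, $g$ and $\preceq$ belong to $\bN^+$, and from now on these symbols denote their lifts $h^\sigma$, $g^\sigma$ and $\preceq^\sigma$. By Observation \ref{obs:lift}(1), for all $r\in R$, all finite sequences $s,s',t\in\tN$ and all $x\in\tN$, we have $s\preceq_r s$, and
\begin{equation}\label{eq:star}\tag{$*$}
\begin{gathered}
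\text{if } s\preceq_r s' \text{ and } s\ans{r}{h(r,s)}t, \text{ then } t'=g(r,s,s',t,x)\\
\text{satisfies } s'\ans{r}{x}t' \text{ and } t\preceq_r t'.
\end{gathered}
\end{equation}
The ranks themselves are not lifted and play no further role.

\medskip
\noindent\emph{Step 2: $\sigma$ answers the hardest challenges.} Fix a surjection $e:\omega\To\bN$ with $e(0)=\bar a$, and let
\[r=\seq{\tp(\sigma(e\rest k))}{k<\omega}\in R.\]
For each finite sequence $\bar s\in\bN$, the function with domain $\bar R$ whose lift is $h(\cdot,\sigma(\bar s))$ belongs to $\bN$, by regularity. Its range $\bar b$ has size at most $\bar\mu$ in $\bN$. Hence $h(r,\sigma(\bar s))\in\sigma(\bar b)$ and $|\sigma(\bar b)|^N\le\mu$. Since $\bar b$ occurs in the enumeration $e$, we can recursively choose $1=k_0<k_1<\cdots$ such that the sequences $s_n=\sigma(e\rest k_n)$ satisfy
\[s_n\ans{r}{h(r,s_n)}s_{n+1}\qquad\text{for all }n<\omega.\]

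\medskip
\noindent\emph{Step 3: the copy.} We have $X\sub D$ and $r\in R\sub D$. By Observation \ref{obs:lift}, $D$ is closed under $g$ and under the evaluation map $\kla{s,i}\mapsto s(i)$ on finite sequences. So club many $Y\in[D]^\omega$ include $X\cup\{r\}$ and are closed under these two functions. Given such a $Y=\{y_n\st n<\omega\}$, define
\[s'_0=s_0,\qquad s'_{n+1}=g(r,s_n,s'_n,s_{n+1},y_n).\]
By \eqref{eq:star} and Step 2, it follows by induction on $n$ that
\[s'_n\in Y,\qquad s_n\preceq_r s'_n\qquad\text{and}\qquad s'_n\ans{r}{y_n}s'_{n+1}.\]
Thus $e'=\bigcup_n s'_n$ is an $\omega$-sequence of elements of $Y$, and for infinitely many $k$,
\[\tp(e'\rest k)=r(k)=\tp(\sigma(e\rest k)).\]
So $\sigma'(e(i))=e'(i)$ defines an elementary embedding $\sigma':\bN\prec N$ that agrees with $\sigma$ below $\bar\eta$. It agrees with $\sigma$ at $\bar a$ because $s'_0=s_0$. Finally, $y_n\in\cov_\mu(\ran(\sigma'))$, since $s'_{n+1}$ is an answer to $y_n$.
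\end{proof}

To control the suprema of $\sigma'$, it remains to choose $Y$.

\begin{fact}[{Foreman \& Magidor \cite[Theorem 7]{FM}}]\label{fact:FM}
Let $K$ be a set of uncountable regular cardinals, let $S_\kappa\sub S^\kappa_\omega$ be stationary for each $\kappa\in K$, and let $D\supseteq K\cup\bigcup K$ be uncountable. Then stationarily many $Y\in[D]^\omega$ satisfy $\sup(Y\cap\kappa)\in S_\kappa$ for all $\kappa\in K\cap Y$.
\end{fact}

The theorem is usually stated for algebras on $\sup K$. The above form follows by adding a large regular cardinal to $K$ and projecting to $D$. For $K=\{\kappa\}$, which is all that (3)(a) and (3)(b) require, the proof is immediate. Given $F:D^{<\omega}\To D$, choose $\zeta\in S_\kappa$ whose closure under $F$ meets $\kappa$ in $\zeta$, and let $Y$ be the closure of a countable cofinal subset of $\zeta$.

\begin{cor}\label{cor:sup}
Let $\bar a,\eta,\mu,\delta$ be as in Lemma \ref{lem:copy}. Let $K$ be a set of regular cardinals in $(\mu,\delta]$, and let $S_\kappa\sub S^\kappa_\omega$ be stationary for each $\kappa\in K$. Then there is a $\sigma':\bN\prec N$, with range $X'$, such that:
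\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\sigma'(\bar a)=\sigma(\bar a)$ and $\sigma'\rest\bar\eta=\sigma\rest\bar\eta$,
\item $\sup(X'\cap\kappa)\in S_\kappa$ for all $\kappa\in K\cap X'$,
\item $\sup(X'\cap\lambda)=\sup(X\cap\lambda)$ if $\lambda=\On\cap N$, or if $\lambda\in X\cap X'$ is regular in $N$ and greater than $\delta$,
\item $\Hull^N(X'\cup\delta)=\Hull^N(X\cup\delta)$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\delta+1\sub D$, there is a $Y\supseteq X$ in the club of Lemma \ref{lem:copy} that is as in Fact \ref{fact:FM}. Let $\sigma'$ be the corresponding embedding. Observation \ref{obs:cover} with $Z=X'$ and $\nu=\mu$ gives (b). Both $Z=X$ and $Z=X'$ satisfy $Z\sub Y\sub\cov_\delta(Z)$, so the same observation gives (c) and (d).
\end{proof}

\begin{remark}
Let $K=\{\kappa\}$ and $\delta=\kappa$, and include $\bar\kappa$ in $\bar a$. The corollary says that the possible values of $\sup\sigma'``\bar\kappa$ meet every stationary subset of $S^\kappa_\omega$, so they include an $\omega$-club. This is \cite[Lemma 3.5]{F}, with all of its clauses. The case $\eta=0$, $\delta=\sup K$ is \cite[Lemma 3.29]{F}, without the assumption made there that $\kappa^\omega<\lambda$ for all $\kappa<\lambda$ in $K$.
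\end{remark}

\subsection{A family of subcomplete forcing notions}

All the consequences of \SC-\SRP will come from sets of the following form.

\begin{thm}\label{thm:sc}
Let $\rho>2^\omega$ be regular, and let $K$ be a set of regular cardinals in $(2^\omega,\rho]$. For $\kappa\in K$ and $\alpha<\omega_1$, let $T_{\kappa,\alpha}\sub S^\kappa_\omega$ be stationary. Let $C\sub[H_\rho]^\omega$ be club, and let $S$ be the set of $Z\in C$ such that $Z\cap\omega_1$ is an ordinal and
\[\sup(Z\cap\kappa)\in T_{\kappa,Z\cap\omega_1}\qquad\text{for all }\kappa\in K\cap(Z\cup\{\rho\}).\]
Then $S$ is stationary and $\PP_S$ is subcomplete.
\end{thm}

\begin{proof}
Let $\theta>2^{|H_\rho|}$. First consider any $\sigma:\bN\prec N$ as in Subsection \ref{subsec:copy} with $\rho,C\in X$, and any cardinal $\delta\in X$ with $\rho\le\delta<\theta$. Let $\alpha=\omega_1^{\bN}$. Apply Corollary \ref{cor:sup} with $\eta=0$ and $S_\kappa=T_{\kappa,\alpha}$, including $\bar\rho$ and $\bar C$ in $\bar a$. Then $X'\cap\omega_1=\alpha$ and $\rho\in X'$. Also $X'\cap H_\rho\in C$, because $C\in X'\prec N$. By clause (b),
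\begin{equation}\label{eq:inS}\tag{$**$}
X'\cap H_\rho\in S.
\end{equation}
Such embeddings $\sigma$ exist, so $S\neq\emptyset$. The same holds with any smaller club in place of $C$, so $S$ is stationary.

Now let $\sigma$, $\bar G$, $\bar a$ and $\bar\lambda_0,\dots,\bar\lambda_n$ be as in Definition \ref{def:sc} for $\PP=\PP_S$. Then $S$, $\rho$ and $\delta=\delta(\PP_S)$ lie in $X$. We have $\delta\ge\rho$, since the terms of the conditions in any dense set cover $H_\rho$. As $H_\theta\sub N$, the model $N$ sees that $S$ has the form in the theorem for some $K,\vec T,C$. By elementarity, we may assume that these lie in $X$.

Choose $\sigma'$ as in the first paragraph, agreeing with $\sigma$ also at $\bar a,\bar\theta,\bar\PP,\bar\lambda_1,\dots,\bar\lambda_n$. Then $\sigma'``\bar G$ is an $X'$-generic filter. By \eqref{eq:inS} and Observation \ref{obs:master}, it has a lower bound in $\PP_S$, which forces that $\sigma'``\bar G$ is contained in the generic filter. Clause (c) of Corollary \ref{cor:sup} is the requirement on suprema, and clause (d) is the one on hulls.
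\end{proof}

\begin{cor}\label{cor:chain}
Let $\rho$, $K$ and $\vec T$ be as in Theorem \ref{thm:sc}, and assume \SC-$\SRP(\rho)$. Let $\mathfrak A$ expand $\kla{H_\rho,\in}$ in a countable language. Then there are a chain $\seq{X_\alpha}{\alpha<\omega_1}$ of countable elementary submodels of $\mathfrak A$ and a club $E\sub\omega_1$ such that for all $\alpha\in E$, we have $X_\alpha\cap\omega_1=\alpha$ and
\[\sup(X_\alpha\cap\kappa)\in T_{\kappa,\alpha}\qquad\text{for all }\kappa\in K\cap(X_\alpha\cup\{\rho\}).\]
For each $\kappa\in K$, the map $\alpha\mapsto\sup(X_\alpha\cap\kappa)$ is normal on the set of $\alpha$ with $\kappa\in X_\alpha\cup\{\rho\}$.
\end{cor}

\begin{proof}
Let $C$ be the club of countable elementary submodels of $\mathfrak A$, and take a chain through the resulting set $S$. For $\alpha$ in the stated set and $\beta>\alpha$, we have $\sup(X_\alpha\cap\kappa)\in X_\beta\cap\kappa$ by elementarity, so the map is strictly increasing. It is continuous because the chain is. Likewise, $\alpha\mapsto X_\alpha\cap\omega_1$ is normal, and we let $E$ be its set of fixed points.
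\end{proof}

\subsection{The strong Friedman property, square and \SCH}\label{subsec:SFP}

\begin{defn}
For regular $\kappa>\omega_1$, $\SFP{\kappa}$ is the following statement. If $\seq{B_i}{i<\omega_1}$ partitions $\omega_1$ into stationary sets and $S_i\sub S^\kappa_\omega$ is stationary for each $i<\omega_1$, then some normal function $f:\omega_1\To\kappa$ maps each $B_i$ into $S_i$.
\end{defn}

Part (3)(a) follows from the next theorem by setting $T_\alpha=S_i$ for $\alpha\in B_i$.

\begin{thm}\label{thm:SFP}
Let $\kappa>2^\omega$ be regular, and assume \SC-$\SRP(\kappa)$. If $T_\alpha\sub S^\kappa_\omega$ is stationary for each $\alpha<\omega_1$, then there is a normal $f:\omega_1\To\kappa$ with $f(\alpha)\in T_\alpha$ for all $\alpha$.
\end{thm}

\begin{proof}
Corollary \ref{cor:chain} will give the values of $f$ on a club, so the task is to fill the gaps. Let $\mathfrak A$ be $\kla{H_\kappa,\in}$ with a predicate for $\vec T$. For $\alpha<\beta<\omega_1$, a \emph{segment} on $(\alpha,\beta]$ is a strictly increasing, continuous function $p:(\alpha,\beta]\To\kappa$ with $p(\xi)\in T_\xi$ for all $\xi$. Call $\beta$ \emph{good} if for all $\alpha<\beta$ and $\gamma<\kappa$, there is a segment on $(\alpha,\beta]$ with values above $\gamma$.

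\medskip
\noindent\emph{Claim.} Let $\beta<\omega_1$ be a limit ordinal all of whose predecessors are good. Let $Z\prec\mathfrak A$, with $\beta\sub Z$ and $\zeta=\sup(Z\cap\kappa)\in T_\beta$. Then for all $\alpha<\beta$ and $\gamma<\zeta$, there is a segment on $(\alpha,\beta]$ with values above $\gamma$ and last value $\zeta$.

\medskip
To see this, let $\alpha=\beta_0<\beta_1<\cdots$ be cofinal in $\beta$, and let $\gamma<\gamma_0<\gamma_1<\cdots$ be elements of $Z$ cofinal in $\zeta$. By elementarity, we can recursively choose segments $p_n\in Z$ on $(\beta_n,\beta_{n+1}]$ whose values lie above $\gamma_n$ and above all values of the earlier segments. These values belong to $Z$, since $\beta\sub Z$. So $\bigcup_n p_n\cup\{\kla{\beta,\zeta}\}$ is as claimed.

\medskip
It follows by induction that every $\beta<\omega_1$ is good. The successor step is trivial. At a limit $\beta$, apply the claim to some $Z\prec\mathfrak A$ such that $Z\cap\kappa$ is a sufficiently large element of $T_\beta$.

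Now take $\vec X$ and $E$ from Corollary \ref{cor:chain}, with $\rho=\kappa$ and $K=\{\kappa\}$. Let $f(0)=\min T_0$, which lies in $X_0$, and let $f(\alpha)=\sup(X_\alpha\cap\kappa)$ for $\alpha\in E$. Whenever $\alpha<\beta$ are consecutive elements of $E\cup\{0\}$, define $f$ on $(\alpha,\beta]$ by the claim, with $Z=X_\beta$ and $\gamma=f(\alpha)$. The resulting function is as required.
\end{proof}

\begin{proof}[Proof of part \textnormal{(3)(b)} of the Main Theorem]
Let $\kappa>2^\omega$ be regular. Split $S^\kappa_\omega$ into stationary sets $\seq{U_\xi}{\xi<\kappa}$, and split $\omega_1$ into stationary sets $\seq{B_i}{i<\omega_1}$. Given $x=\{\xi_i\st i<\omega_1\}\sub\kappa$, take a normal $f$ mapping each $B_i$ into $U_{\xi_i}$, and let $\zeta=\sup\ran(f)<\kappa$. Then $x$ is the set of $\xi$ such that $U_\xi\cap\zeta$ is stationary in $\zeta$. So $\zeta$ determines $x$, and $\kappa^{\omega_1}=\kappa$.

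If $\lambda>2^\omega$ is a cardinal of cofinality $\omega$, it follows that $\lambda^\omega\le(\lambda^+)^{\omega_1}=\lambda^+$. This is \SCH for cardinals of countable cofinality, which implies \SCH by Silver's theorem \cite[Theorem 8.13]{Jech}.

Finally, let $\lambda\ge2^\omega$, and suppose that $\seq{C_\zeta}{\zeta<\lambda^+\text{ limit}}$ is a $\square_\lambda$-sequence. The order type of $C_\zeta$ is constant on a stationary set $T\sub S^{\lambda^+}_\omega$. Take a normal $f:\omega_1\To T$, with supremum $\zeta$. Then $\ran(f)$ contains two limit points $\xi<\xi'$ of $C_\zeta$. By coherence, $C_\xi$ is a proper initial segment of $C_{\xi'}$, although the two have the same order type. This is a contradiction.
\end{proof}

\subsection{Mutual stationarity}\label{subsec:MS}

\begin{defn}
Let $\vec S=\seq{S_i}{i<\omega_1}$ be a sequence of subsets of a regular cardinal $\kappa$. Its \emph{exact trace} $\eTr(\vec S)$ consists of those $\zeta<\kappa$ of uncountable cofinality such that each $S_i\cap\zeta$ is stationary in $\zeta$ and $\bigcup_iS_i$ contains a club in $\zeta$.

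A sequence $\seq{U_\kappa}{\kappa\in K}$ with $U_\kappa\sub\kappa$ is \emph{mutually stationary} if every algebra on $\sup K$ has an elementary substructure $Z$ such that $\sup(Z\cap\kappa)\in U_\kappa$ for all $\kappa\in K\cap Z$.
\end{defn}

\begin{proof}[Proof of part \textnormal{(3)(c)} of the Main Theorem]
Write $\vec S_\kappa=\seq{S_{\kappa,i}}{i<\omega_1}$. Split $\omega_1$ into stationary sets $\seq{B_i}{i<\omega_1}$, and set $T_{\kappa,\alpha}=S_{\kappa,i}$ for $\alpha\in B_i$. Given an algebra $\mathcal A$ on $\sup K$, apply Corollary \ref{cor:chain} with $\rho=(\sup K)^+$ and a constant for $\mathcal A$. Let $Z=\bigcup_{\alpha<\omega_1}X_\alpha$, so that $Z\cap\sup K\prec\mathcal A$.

Let $\kappa\in K\cap Z$ and $\zeta=\sup(Z\cap\kappa)$. On a tail of $E$, the map $\alpha\mapsto\sup(X_\alpha\cap\kappa)$ is normal and cofinal in $\zeta$, and it sends points of $B_i$ into $S_{\kappa,i}$. Thus $\zeta<\kappa$ has cofinality $\omega_1$, the range of the map is a club in $\zeta$ contained in $\bigcup_iS_{\kappa,i}$, and each $S_{\kappa,i}\cap\zeta$ is stationary in $\zeta$. That is, $\zeta\in\eTr(\vec S_\kappa)$.
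\end{proof}

\section{Questions}\label{sec:questions}

The bound $2^\omega$ entered the argument only as the number of scripts. It cannot be dropped from the Main Theorem: Sakai \& Switzer \cite{SS} show, from a supercompact cardinal, that \SCFA is consistent with $\square_{\omega_1}$.

Infinitary logic is also used in \cite{J} to define forcing notions that change cofinalities and to prove that they are subcomplete. There, the new embedding has to be found in a generic extension. Can a comparison of ranks like that in Lemma \ref{lem:copy} replace Barwise theory in those arguments too, in particular for Jensen's extended Namba forcing?

\end{document}
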